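\documentclass[english,11pt]{amsart}
\usepackage{amsopn,amsthm,amsfonts,amsmath,amssymb}
\usepackage{babel}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\def\Soc{\operatorname{Soc}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}

\begin{document}

\title{On the least dimension of a maximal commutative matrix algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta(n)$ be the least dimension of a maximal commutative algebra of $n\times n$ matrices over an
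algebraically closed field. Gerstenhaber conjectured that $\delta(n)=n$, Courter showed that $\delta(14)<14$, and
Laffey showed that $\delta(n)>(2n)^{2/3}-1$. We prove that, for every $n$ and in every characteristic,
$$\delta(n)=\min_{a,b\ge 1}\left\lceil \frac{(a+b)n+(a^2-1)(b^2-1)}{ab+1}\right\rceil .$$
The lower bound comes from comparing generators of the natural module with generators of its dual, as in the
Gorenstein criterion used by Ko\v sir and Oblak. The algebras that attain it are built from vector bundles on an
elliptic curve. We also show that every dimension between $\delta(n)$ and $n$ occurs, and that
$3n^{2/3}-5<\delta(n)<3n^{2/3}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an algebraically closed field of arbitrary characteristic and $M_n(F)$ is the algebra of
$n\times n$ matrices over $F$. A subalgebra $\cA\subset M_n(F)$ is \emph{maximal commutative} if it is equal to its own
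centralizer. Equivalently, $\cA$ is commutative and $\End_{\cA}(F^n)=\cA$. The largest dimension of such an
algebra is $\lfloor n^2/4\rfloor+1$, by a theorem that goes back to Schur \cite{Schur}. We write $\delta(n)$ for the
smallest dimension. The diagonal matrices show that $\delta(n)\le n$.

The problem of finding $\delta(n)$ originates with Gerstenhaber \cite{Ger}, who conjectured that $\delta(n)=n$.
Courter \cite{Cou} refuted this with an algebra of dimension $13$ in $M_{14}(F)$. Gustafson \cite{Gus} obtained a
lower bound of order $n^{2/3}$, and Laffey \cite{Laf} improved it to $\delta(n)>(2n)^{2/3}-1$. For algebras
whose radical has cube zero Laffey proved the stronger bound $\lfloor 3n^{2/3}-4\rfloor$, and he showed that this one is
attained for infinitely many $n$. Further constructions were given by Brown and Call \cite{BrCa}. These results
fix the order of growth of $\delta(n)$, but neither its leading coefficient nor its value for a general $n$.

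In this paper we determine $\delta(n)$ for all $n$. For positive integers $a$ and $b$ put
$$h_{a,b}(n)=\frac{(a+b)n+(a^2-1)(b^2-1)}{ab+1}.$$
We prove that $\delta(n)$ is the least of the numbers $\lceil h_{a,b}(n)\rceil$. This follows from a more precise statement. Let $d<n$.
Then there is a local maximal commutative algebra of dimension $d$, over which $F^n$ has exactly $a$
minimal generators and its dual has exactly $b$, if and only if $d\ge h_{a,b}(n)$.

Our lower bound is related to an idea of Ko\v sir and Oblak \cite{KoOb}. They study a commutative matrix algebra through two
vectors at once, one cyclic for the algebra and one cyclic for its transpose. A generic choice provides both, the two together
make the algebra Gorenstein, and Macaulay's theorem then yields numerical restrictions. An algebra of
dimension less than $n$ has neither vector, and we work with $a$ generators of the module and $b$ generators of
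its dual. These give a system of linear equations for the centralizer, and counting them
gives the lower bound. To attain the bound we choose generators and cogenerators generically among sections of line bundles
and functionals on such sections, on an elliptic curve. The structure sheaf of the curve is its own dualizing sheaf, and this turns
the equations into a lifting problem for vector bundles. That problem is settled by a comparison of two slopes, which turns
out to be exactly the inequality $d\ge h_{a,b}(n)$.

Counting equations for the centralizer is the approach of Laffey, and the three-step block form in
Lemma \ref{block} is the one familiar from \cite{Cou,Laf}. We also recall a recent preprint of Nowak-K\c{e}pczyk \cite{Now},
whose text we could not consult. As we remember it, it sharpens Laffey's estimate, proves $\delta(n)=n$ for $n\le 13$,
and gives examples for $n\ge 14$ by stacking small blocks. Section 2 may overlap with that work, and we claim no priority
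for the range $n\le 14$. Our main contribution is the construction in Section 3, which attains the bound for all admissible $n,d,a,b$.
It relies only on Atiyah's existence theorem \cite{Ati}, the Riemann--Roch theorem and Serre duality.
In the last section we derive some explicit values and estimates.

\vskip 20pt

\section{Generators and cogenerators bound the dimension}

In this section we show that no maximal commutative subalgebra of $M_n(F)$ has dimension smaller than all of the
numbers $h_{a,b}(n)$.

Let $\cA\subset M_n(F)$ be a commutative unital subalgebra and put $M=F^n$. The dual space $M^*$ is an $\cA$-module by
$(\alpha\ell)(x)=\ell(\alpha x)$. We call generators of $M^*$ \emph{cogenerators} of $M$. If $\cA$ is local with
maximal ideal $\fm$, then $\Soc(M)$ denotes the annihilator of $\fm$ in $M$, and the \emph{type} of $\cA$ is the pair $(a,b)$, where
$$a=\dim M/\fm M,\qquad b=\dim M^*/\fm M^*=\dim\Soc(M).$$
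By Nakayama's lemma these are the least numbers of generators and of cogenerators. Passing to the transposed algebra
exchanges $a$ and $b$.

\begin{Lemma}\label{pairs}
Let $u_1,\ldots,u_a$ generate $M$ and let $\ell_1,\ldots,\ell_b$ generate $M^*$. For $x_1,\ldots,x_a\in M$ and
$y_1,\ldots,y_b\in M^*$ the following are equivalent:
\begin{enumerate}
\item[(i)] there is $z\in\End_{\cA}(M)$ such that $x_i=zu_i$ and $y_j=\ell_j\circ z$ for all $i,j$,
\item[(ii)] $\ell_j(\alpha x_i)=y_j(\alpha u_i)$ for all $i,j$ and all $\alpha\in\cA$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and suppose that $\sum_i\alpha_iu_i=0$ with $\alpha_i\in\cA$. For all $\beta\in\cA$ and all $j$ we get
$$\ell_j\Big(\beta\sum_i\alpha_ix_i\Big)=y_j\Big(\beta\sum_i\alpha_iu_i\Big)=0 .$$
The functionals $\beta\ell_j$ span $M^*$, so $\sum_i\alpha_ix_i=0$. Hence $z\left(\sum_i\alpha_iu_i\right)=\sum_i\alpha_ix_i$ is a
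well defined $\cA$-linear map. By (ii), the functionals $\ell_j\circ z$ and $y_j$ agree on all the vectors $\alpha u_i$, and these span $M$.
\end{proof}

For $a=b=1$ we have $M\cong\cA$, and the lemma with $y_1=0$ says that the map $M\to\cA^*$ given by
$x\mapsto(\alpha\mapsto\ell_1(\alpha x))$ is injective. So $\cA\cong\cA^*$, and we recover the fact that a cyclic and cocyclic algebra is
Gorenstein \cite[Prop. 2.3]{KoOb}. For general $a$ and $b$ the lemma gives an inequality.

\begin{Proposition}\label{local}
If $\cA\subset M_n(F)$ is a local maximal commutative subalgebra of type $(a,b)$, then $\dim\cA\ge h_{a,b}(n)$.
\end{Proposition}

\begin{proof}
Write $d=\dim\cA$, and choose $a$ generators $u_i$ and $b$ cogenerators $\ell_j$. Let $I$ be the space of
linear maps $M\to M$ that vanish on $\fm M$ and take values in $\Soc(M)$. Its dimension is $ab$. All these maps are $\cA$-linear, so $I\subset\cA$ by
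maximality.

Suppose that $x_i\in\fm M$ and $y_j\in\fm M^*$. For $\alpha\in I$ we have $\alpha x_i=0$. We also have $y_j(\alpha u_i)=0$,
because $\fm M^*$ vanishes on $\Soc(M)$. So there is a linear map
$$\Delta:(\fm M)^a\oplus(\fm M^*)^b\longrightarrow\big((\cA/I)^*\big)^{ab},\qquad
\Delta(x,y)_{ij}(\alpha)=\ell_j(\alpha x_i)-y_j(\alpha u_i).$$
By Lemma \ref{pairs}, each element of its kernel is determined by some $z\in\End_{\cA}(M)=\cA$ with $zM\subset\fm M$. Such a
$z$ is not invertible, so it lies in $\fm$. Therefore $\dim\ker\Delta\le d-1$, and
$$a(n-a)+b(n-b)\le d-1+ab(d-ab).$$
This rearranges to $(ab+1)d\ge(a+b)n+(a^2-1)(b^2-1)$.
\end{proof}

\begin{Corollary}\label{lower}
For every maximal commutative subalgebra $\cA\subset M_n(F)$ there are $a,b\ge1$ such that $\dim\cA\ge h_{a,b}(n)$.
\end{Corollary}

\begin{proof}
The primitive idempotents of $\cA$ give decompositions $\cA=\prod_i\cA_i$ and $M=\bigoplus_iM_i$, where $\cA_i$ is a local maximal
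commutative subalgebra of $\End_F(M_i)$. Let $n_i=\dim M_i$ and let $(a_i,b_i)$ be the type of $\cA_i$. We have
$h_{a_i,b_i}(t)=s_it+c_i$ with $s_i>0$ and $c_i\ge0$. Choose $k$ so that $s_k$ is the smallest of the $s_i$. By Proposition \ref{local},
$$\dim\cA\ge\sum_i(s_in_i+c_i)\ge s_kn+c_k=h_{a_k,b_k}(n).\qedhere$$
\end{proof}

\vskip 20pt

\section{The bound is attained}

We first reduce the construction of a maximal commutative algebra to three conditions on a family of linear maps.

\begin{Lemma}\label{block}
Let $T,W,S,V$ be vector spaces of positive dimensions $a,w,b,e$. Suppose that $\varphi_v:T\to W$ and $\psi_v:W\to S$ are linear
maps that depend linearly on $v\in V$, and that:
\begin{enumerate}
\item[(i)] $\psi_v\varphi_{v'}=\psi_{v'}\varphi_v$ for all $v,v'\in V$,
\item[(ii)] $\varphi_v\ne0$ for $v\ne0$, the images of the maps $\varphi_v$ span $W$, and $\bigcap_v\ker\psi_v=0$,
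\item[(iii)] if linear maps $\varphi:T\to W$ and $\psi:W\to S$ satisfy $\psi\varphi_v=\psi_v\varphi$ for all $v\in V$, then $\varphi=\varphi_{v_0}$ for some $v_0\in V$.
\end{enumerate}
Then the operators
$$\begin{pmatrix}c&0&0\\ \varphi_v&c&0\\ g&\psi_v&c\end{pmatrix},\qquad c\in F,\quad v\in V,\quad g\in\Hom(T,S),$$
on $M=T\oplus W\oplus S$ form a local maximal commutative algebra $\cA$ of dimension $1+e+ab$ and type $(a,b)$. Its radical has cube zero.
\end{Lemma}

\begin{proof}
The set $\cA$ is closed under multiplication, and it is commutative by (i). It is local, its radical $\fm$ is given by $c=0$, and $\fm^3=0$.
By (ii) it has the stated dimension, $\fm M=W\oplus S$ and $\Soc(M)=S$.

Let $z=(z_{ij})$ commute with $\cA$. Then $z$ preserves $\fm M$ and $\Soc(M)$, so it is block lower triangular. We have
$z_{33}\,g=g\,z_{11}$ for all $g\in\Hom(T,S)$, so $z_{11}$ and $z_{33}$ are one and the same scalar. After subtracting it we may assume that both are zero.
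Now commute $z$ with the element of $\cA$ given by $v$ and $c=0$, $g=0$. The $(2,1)$ blocks give $z_{22}\varphi_v=0$ for all $v$, so $z_{22}=0$ by (ii).
The $(3,1)$ blocks give $z_{32}\varphi_v=\psi_vz_{21}$. By (iii) we have $z_{21}=\varphi_{v_0}$ for some $v_0$. Then
$z_{32}\varphi_v=\psi_{v_0}\varphi_v$ for all $v$ by (i), and $z_{32}=\psi_{v_0}$ by (ii). Thus $z\in\cA$.
\end{proof}

Fix an elliptic curve $C$ over $F$, with structure sheaf $\OO$, and fix an isomorphism $H^1(\OO)\cong F$. The
\emph{slope} $\mu(\cB)$ of a vector bundle $\cB$ on $C$ is its degree divided by its rank. A bundle is \emph{stable} if all its nonzero proper subbundles
have smaller slope. We call it \emph{polystable} if it is a direct sum of stable bundles of the same slope. Both properties are
preserved by duals and by tensor products with line bundles. We need the following standard facts.

\begin{enumerate}
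\item[(A)] If $r\ge1$ and $k$ are coprime, then every line bundle of degree $k$ is the determinant of a stable bundle of rank $r$.
Indeed, Atiyah \cite[Thm. 7 and its Corollary]{Ati} shows that it is the determinant of an indecomposable bundle of rank $r$.
By Serre duality the Harder--Narasimhan filtration of a bundle on $C$ splits. So this bundle is semistable, and it is stable by coprimality.
It follows that there are polystable bundles of any rank and any determinant.

\item[(B)] If $\cB$ and $\cB'$ are stable, nonisomorphic and $\mu(\cB)\ge\mu(\cB')$, then $\Hom(\cB,\cB')=0$.

\item[(C)] The dualizing sheaf of $C$ is $\OO$. So $H^1(\cB)\cong\Hom(\cB,\OO)^*$, and the map
$\Ext^1(\cB,\OO)\to\Hom(H^0(\cB),H^1(\OO))$, which sends an extension to its connecting homomorphism, is bijective.
A line bundle of degree $k>0$ has a $k$-dimensional space of sections.

\item[(D)] Let $\cB$ be polystable of rank $r$, with $\mu(\cB)>1$. Then $r+1$ generic sections generate $\cB$, and $r-1$ generic sections are
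linearly independent at every point. Indeed, (B) and (C) give $H^1(\cB(-x))=0$ for all $x\in C$, so $\cB$ is globally generated. Among the
$r\times(r\pm1)$ matrices, those that are not of maximal rank have codimension two, whereas $C$ has dimension one.
\end{enumerate}

\begin{Lemma}\label{bundles}
Let $a,b,e,w$ be positive integers such that
\begin{equation}\label{numbers}
2\le a\le b,\qquad w-e>(a-1)(b-1),\qquad (ab+1)e\ge(a+b)w .
\end{equation}
Then there are line bundles $N$ and $L$ of degrees $e$ and $w-e$, vector spaces $T$ and $S$ of dimensions $a$ and $b$, and exact sequences of vector bundles
\begin{equation}\label{gen}
0\longrightarrow\cK\longrightarrow T\otimes\OO\longrightarrow L\longrightarrow0,
\end{equation}
\begin{equation}\label{cogen}
0\longrightarrow S\otimes\OO\longrightarrow\cF\longrightarrow L\otimes N^2\longrightarrow0,
\end{equation}
such that $H^1(\cK\otimes N)=0$, $\Hom(N,\cF)=0$ and $\Hom(\cK\otimes N,\cF)=0$.
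\end{Lemma}

\begin{proof}
Take any line bundles $N$ and $L$ of the required degrees. By (A) there are polystable bundles $\cE$ and $\cF$ of ranks $a-1$ and $b+1$, with
$\det\cE=L$ and $\det\cF=L\otimes N^2$. Put $\cK=\cE^*$. We have
$$\mu(\cE)=\frac{w-e}{a-1},\qquad\mu(\cF)=\frac{w+e}{b+1},$$
and hence
\begin{equation}\label{slopes}
\mu(\cK\otimes N)-\mu(\cF)=e-\mu(\cE)-\mu(\cF)=\frac{(ab+1)e-(a+b)w}{(a-1)(b+1)}\ge0 .
\end{equation}

If the inequality in (\ref{slopes}) is strict, then $\Hom(\cK\otimes N,\cF)=0$ by (B). If it is an equality, we choose $\cF$ with more care. Write the common
slope as $k/r$ in lowest terms. Then $r$ divides both $a-1$ and $b+1$. Since $b+1>a-1$, the integer $q=(b+1)/r$ is at least $2$. There are
infinitely many line bundles of degree $k$, and $q\ge2$. So we can write $L\otimes N^2$ as a product of $q$ line bundles of degree $k$, none of which is the
determinant of one of the finitely many stable summands of $\cK\otimes N$. We let $\cF$ be the direct sum of stable bundles of rank $r$ with these
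$q$ determinants. Then (B) gives $\Hom(\cK\otimes N,\cF)=0$ in this case as well.

By (\ref{numbers}) we have $\mu(\cE)>b-1\ge1$. We also have $w-e\ge b$, so $w+e\ge b+2$ and $\mu(\cF)>1$. Thus (D) applies to both bundles.
It gives a surjection $\OO^a\to\cE$, whose kernel is a line bundle and therefore equals $(\det\cE)^{-1}=L^{-1}$. The dual sequence is (\ref{gen}).
It also gives a subbundle $\OO^b\subset\cF$, whose quotient is the line bundle $\det\cF$. This is (\ref{cogen}).

Finally, (\ref{slopes}) shows that $\mu(\cK\otimes N)>0$ and $\mu(N)=e>\mu(\cF)$. The two remaining vanishing statements follow from (B) and (C).
\end{proof}

The first sequence will provide the generators of our module and the second its cogenerators.

\begin{Proposition}\label{construction}
If $a,b,e,w$ are positive integers that satisfy (\ref{numbers}), then $M_{a+w+b}(F)$ contains a local maximal commutative subalgebra of
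dimension $1+e+ab$ and type $(a,b)$, whose radical has cube zero.
\end{Proposition}

\begin{proof}
We use the notation of Lemma \ref{bundles}. The spaces
$$V=H^0(N),\qquad W=H^0(L\otimes N)$$
have dimensions $e$ and $w$. By (\ref{gen}), each $t\in T$ gives a section of $L$, which we also call $t$. Let
$$\partial:H^0(L\otimes N^2)\longrightarrow S\otimes H^1(\OO)=S$$
be the connecting homomorphism of (\ref{cogen}). Using multiplication of sections, we define
$$\varphi_v(t)=vt,\qquad\psi_v(y)=\partial(vy)\qquad(v\in V,\ t\in T,\ y\in W).$$

We begin with a lifting criterion. Let $\cB$ be a vector bundle and let $f:\cB\to L\otimes N^2$ be a homomorphism. Pulling (\ref{cogen}) back along $f$
gives an extension of $\cB$ by $S\otimes\OO$ with connecting homomorphism $\partial\circ H^0(f)$. If this map is zero, then the extension
splits by (C), and so $f$ lifts to $\cF$. Consequently,
\begin{equation}\label{lift}
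\Hom(\cB,\cF)=0\ \text{ and }\ \partial\circ H^0(f)=0\quad\Longrightarrow\quad f=0 .
\end{equation}

Now we check the conditions of Lemma \ref{block}. Condition (i) holds because $\psi_v\varphi_{v'}(t)=\partial(vv't)$.

For (ii), note that some $t\in T$ gives a nonzero section of $L$, so $\varphi_v\ne0$ for $v\neq0$. Tensoring (\ref{gen}) with $N$ and using
$H^1(\cK\otimes N)=0$, we obtain the exact sequence
\begin{equation}\label{relations}
0\longrightarrow H^0(\cK\otimes N)\longrightarrow T\otimes V\longrightarrow W\longrightarrow0 ,
\end{equation}
in which $t\otimes v$ is sent to $\varphi_v(t)$. So the images of the maps $\varphi_v$ span $W$. Suppose that $\psi_v(y)=0$ for all $v$. Multiplication by $y$ is
then a homomorphism $f:N\to L\otimes N^2$ with $\partial\circ H^0(f)=0$. Since $\Hom(N,\cF)=0$, we get $y=0$ from (\ref{lift}).

For (iii), suppose that $\psi\varphi_v=\psi_v\varphi$ for all $v$. The linear map $\varphi:T\to H^0(L\otimes N)$ defines a homomorphism
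$\tilde\varphi:T\otimes\OO\to L\otimes N$. Restricting it to $\cK$ and tensoring with $N$ gives
$$f:\cK\otimes N\longrightarrow L\otimes N^2 .$$
By (\ref{relations}), a section of $\cK\otimes N$ is a tensor $\kappa=\sum_it_i\otimes v_i$ with $\sum_i\varphi_{v_i}(t_i)=0$. We have
$f(\kappa)=\sum_iv_i\,\varphi(t_i)$, and therefore
$$\partial f(\kappa)=\sum_i\psi_{v_i}\varphi(t_i)=\psi\Big(\sum_i\varphi_{v_i}(t_i)\Big)=0 .$$
Since $\Hom(\cK\otimes N,\cF)=0$, it follows from (\ref{lift}) that $f=0$. Thus $\tilde\varphi$ vanishes on $\cK$, and by (\ref{gen}) it factors through a homomorphism
$L\to L\otimes N$. Such a homomorphism is multiplication by some $v_0\in H^0(N)$. Hence $\varphi=\varphi_{v_0}$.
\end{proof}

We can now prove our main theorem.

\begin{Theorem}\label{main}
Let $n$ be a positive integer.
\begin{enumerate}
\item Let $a,b,d$ be positive integers with $d<n$. Then $M_n(F)$ has a local maximal commutative subalgebra of dimension $d$ and type $(a,b)$ if and
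only if $d\ge h_{a,b}(n)$. In that case there is one whose radical has cube zero.
\item The least dimension of a maximal commutative subalgebra of $M_n(F)$ is
$$\delta(n)=\min_{a,b\ge1}\left\lceil\frac{(a+b)n+(a^2-1)(b^2-1)}{ab+1}\right\rceil ,$$
and every integer $d$ with $\delta(n)\le d\le n$ is the dimension of such a subalgebra.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The condition is necessary by Proposition \ref{local}. Conversely, assume that $h_{a,b}(n)\le d<n$. After transposing we may assume that $a\le b$.
Since $h_{1,b}(n)=n$, we have $a\ge2$. Put
$$w=n-a-b,\qquad e=d-1-ab .$$
Then
$$w-e=(n-d)+(a-1)(b-1)>(a-1)(b-1).$$
The identity $(a^2-1)(b^2-1)=(ab+1)^2-(a+b)^2$ shows that $d\ge h_{a,b}(n)$ is equivalent to $(ab+1)e\ge(a+b)w$. If $w\le0$, then
$e<w$ and $ab+1\ge a+b$ would give $(ab+1)e<(ab+1)w\le(a+b)w$, which is false. So $w>0$, and then $e>0$. Thus (\ref{numbers}) holds, and
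Proposition \ref{construction} gives the required algebra.

(2) Let $d_0$ be the minimum on the right-hand side. Then $d_0\le h_{1,1}(n)=n$, and $\delta(n)\ge d_0$ by Corollary \ref{lower}. Each $d$ with $d_0\le d<n$ occurs
by (1), applied to a pair $(a,b)$ at which the minimum is reached. The diagonal matrices give $d=n$.
\end{proof}

A subalgebra that equals its centralizer keeps this property under extension of scalars. So the lower bound in (2) is valid over an arbitrary field.
We do not claim that it is attained over fields that are not algebraically closed.

\vskip 20pt

\section{Description of $\delta(n)$ for small $n$ and for cubes}

The formula for $\delta(n)$ is easy to evaluate, since
\begin{equation}\label{gain}
n-h_{a,b}(n)=\frac{(a-1)(b-1)\big(n-(a+1)(b+1)\big)}{ab+1}.
\end{equation}
Apart from $h_{1,1}(n)=n$, only the pairs with $2\le a\le b$ and $(a+1)(b+1)<n$ have to be considered. The next result shows in particular that Laffey's
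bound $\lfloor 3n^{2/3}-4\rfloor$ needs no assumption on the radical, and that it is always close to the true value.

\begin{Theorem}\label{values}
We have $\delta(n)=n$ if and only if $n\le13$. For all $n$,
$$3n^{2/3}-5<\delta(n)<3n^{2/3},$$
and $\delta(k^3)=3k^2-4$ for all integers $k\ge2$.
\end{Theorem}

\begin{proof}
We have $\delta(n)<n$ exactly when (\ref{gain}) is at least $1$ for some pair with $2\le a\le b$. For $(2,2)$ this means $n\ge14$, and for $(2,3)$ it means $n\ge16$.
All other pairs have $(a+1)(b+1)\ge15$. This proves the first statement.

For the lower estimate fix $a$ and $b$, and put $s=ab+1$ and $y=(a+b)^2/s$. Then $h_{a,b}(n)=(a+b)n/s+s-y$. The inequality between the arithmetic and geometric
means gives
$$\frac{4s}{y}+\frac{(a+b)n}{2s}+\frac{(a+b)n}{2s}\ge3n^{2/3},$$
so $h_{a,b}(n)\ge3n^{2/3}+s-(y+4s/y)$. From $4ab\le(a+b)^2\le s^2$ we get $4-4/s\le y\le s$. The function $y+4s/y$ is convex, and its values at the ends of this interval are
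$$s+5+\frac1{s-1}-\frac4s\qquad\text{and}\qquad s+4 .$$
Both are less than $s+5$, because $s\ge2$. Hence $h_{a,b}(n)>3n^{2/3}-5$.

The upper estimate is clear for $n\le3$. For $n\ge4$ let $x=n^{1/3}$ and let $k\ge2$ be the integer nearest to $x$. Then
$$h_{k,k}(n)=k^2-3+\frac{2kn+4}{k^2+1}<k^2+\frac{2x^3}{k}-2=3x^2+\frac{(k-x)^2(k+2x)}{k}-2\le3x^2-1 ,$$
and so $\delta(n)<h_{k,k}(n)+1<3x^2$.

Finally, $h_{k,k}(k^3)=3k^2-5+6/(k^2+1)$. For $k\ge3$ this is at most $3k^2-4$, and the lower estimate gives equality in $\delta(k^3)\le3k^2-4$.
For $k=2$ we already know that $\delta(8)=8$.
\end{proof}

\begin{Example}
For $n=14$ we take $(a,b)=(2,2)$, so that $w=10$ and $e=8$. Here equality holds in (\ref{slopes}). The bundle $\cK\otimes N$ is a line bundle of degree $6$, and $\cF$ is a sum of three
line bundles of degree $6$ different from it. We obtain Courter's value $\delta(14)=13$.

For $n=23$ we take $(a,b)=(2,3)$, so that $w=18$ and $e=13$. Now $\cK\otimes N$ is a line bundle of degree $8$, and $\cF$ is stable of rank $4$ and degree $31$.
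We obtain $\delta(23)=20$.
\end{Example}

\begin{Example}
Since $h_{4,5}(100)=60$ and $3\cdot100^{2/3}-5>59$, we have $\delta(100)=60$. We also have $\delta(1000)=296$, whereas the bound $(2n)^{2/3}-1$ gives only $\delta(1000)\ge158$.
\end{Example}

\vskip 20pt

\begin{thebibliography}{9}

\bibitem{Ati} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{BrCa} W. C. Brown and F. W. Call, \emph{Maximal commutative subalgebras of $n\times n$ matrices}, Comm. Algebra \textbf{21} (1993), 4439--4460.

\bibitem{Cou} R. C. Courter, \emph{The dimension of maximal commutative subalgebras of $K_n$}, Duke Math. J. \textbf{32} (1965), 225--232.

\bibitem{Ger} M. Gerstenhaber, \emph{On dominance and varieties of commuting matrices}, Ann. of Math. (2) \textbf{73} (1961), 324--348.

\bibitem{Gus} W. H. Gustafson, \emph{On maximal commutative algebras of linear transformations}, J. Algebra \textbf{42} (1976), 557--563.

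\bibitem{KoOb} T. Ko\v sir and P. Oblak, \emph{On pairs of commuting nilpotent matrices}, Transform. Groups \textbf{14} (2009), 175--182; numbering as in arXiv:0712.2813.

\bibitem{Laf} T. J. Laffey, \emph{The minimal dimension of maximal commutative subalgebras of full matrix algebras}, Linear Algebra Appl. \textbf{71} (1985), 199--212.

\bibitem{Now} M. Nowak-K\c{e}pczyk, preprint on minimal dimensions of maximal commutative matrix algebras and Courter-type bounds, 2026 (cited from memory; not used in the proofs).

\bibitem{Schur} I. Schur, \emph{Zur Theorie der vertauschbaren Matrizen}, J. Reine Angew. Math. \textbf{130} (1905), 66--76.

\end{thebibliography}

\end{document}
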